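# A short proof of Weis's theorem on the faces of quantum convex support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis proved that the faces of the set of mean values of finitely many matrix observables correspond to projections, and that chains of successively exposed faces correspond to chains of top spectral projections of compressed observables. We prove the full theorem, for real and complex algebras, in about a page and without quoting any theorem of convex geometry. The correspondence needs only linear algebra. The fact that the chains reach every face follows by minimizing one function, and the minimizer also solves the maximum-entropy problem that motivated the theorem.

## 1. The theorem

**States.** Let $\mathcal A$ be a real algebra of complex $n\times n$ matrices that is closed under adjoints and has a unit $1\neq0$, not necessarily the identity matrix. This covers both settings of [W11]: finite-dimensional C\*-algebras and their subalgebras of real matrices. The self-adjoint part $\mathcal A_{\rm sa}$ carries the inner product $\langle a,b\rangle=\operatorname{tr}(ab)$. A *projection* is an element $p=p^*=p^2$ of $\mathcal A$. Put
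$$S=\{\rho\in\mathcal A_{\rm sa}:\rho\ge0,\ \operatorname{tr}\rho=1\},\qquad S_p=\{\rho\in S:\rho=p\rho p\}.$$

We regard an element of $p\mathcal Ap$ as an operator on $\operatorname{ran}p$, and compute its eigenvalues and its exponential there. By interpolation, a real function of a self-adjoint $a\in p\mathcal Ap$ is a real linear combination of $p,a,a^2,\dots$, so it lies in $p\mathcal Ap$.

**Mean values.** Fix a real subspace $U\subseteq\mathcal A_{\rm sa}$. The *mean value set* $M$ is the orthogonal projection of $S$ onto $U$. Write $\pi:S\to M$ for this projection, so that preimages under $\pi$ are subsets of $S$. If $a_1,\dots,a_k$ span $U$, the linear injection $x\mapsto(\langle a_i,x\rangle)_i$ on $U$ identifies $M$ with the *convex support* of $a_1,\dots,a_k$.

**Faces.** A *face* of a convex set $F\subseteq U$ is a convex subset $G$ such that $x,y\in G$ whenever $x,y\in F$, $0<t<1$ and $tx+(1-t)y\in G$. Let $F^u$ be the set of maximizers of $\langle u,\cdot\rangle$ on $F$. The *exposed faces* of $F$ are $\emptyset$ and the sets $F^u$ with $u\in U$. Directly from the definition, exposed faces, faces of faces and intersections of faces are faces. In particular, the faces of $M$ form a complete lattice.

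**Projections.** For a projection $p\ne0$ and $u\in U$, let $p^u\le p$ be the projection onto the eigenspace of the largest eigenvalue of $pup$ on $\operatorname{ran}p$. The *exposed subprojections* of $p$ are $0$ and the projections $p^u$ with $u\in U$. Say that a projection $p$ **matches** a set $F\subseteq M$ if
$$S_p=\pi^{-1}(F).$$
Let $\mathcal P_U$ be the set of projections that match a face of $M$.

**Access sequences.** An *access sequence* of faces, or of projections, is a chain
$$M=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_m,\qquad\text{or}\qquad 1=p_0>p_1>\dots>p_m,$$
in which each term is an exposed face, or an exposed subprojection, of the preceding one. Section 4 checks that this agrees with the wording in [W11].

> **Theorem** (Weis [W11, Theorem 3.7, Corollaries 3.8 and 3.9]).
>
> **(a)** The map $p\mapsto\pi(S_p)$ is a lattice isomorphism from $\mathcal P_U$ onto the face lattice of $M$.
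>
> **(b)** Applied term by term, it is a bijection from the access sequences of projections onto the access sequences of faces.
>
> **(c)** A projection lies in $\mathcal P_U$ if and only if it occurs in an access sequence. Moreover, every chain in $\mathcal P_U$ is contained in an access sequence.

Parts (a) and (b) are Theorem 3.7 of [W11]. Part (c) contains its two corollaries, where the last assertion is stated for chains of two elements.

## 2. Earlier proofs and what is new

The proof in [W11] has four stages.

1. It finds the faces of the positive cone and of $S$, using support functions and relative interiors (Propositions 2.7 and 2.9, Corollary 2.10). For C\*-algebras this description is also in [AS].
2. It imports results from [W12] on lifting face lattices (Proposition 3.1).
3. It identifies each face with the mean value set of a compressed pair $(p\mathcal Ap,pUp)$. It then compares the two projection lattices, using commutative diagrams and a modular law for orthogonal complements (Lemma 3.3, Proposition 3.4, Corollary 3.5).
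4. For (c), it imports the theorem that every face of a convex set is reached by successive exposure, which rests on separation [W12].

The later accounts I know rely on this proof. The theorem is restated with the same diagrams in [W14, §4], and it is deduced from [W11] in [PSSWZ, §2]. Akemann and Anderson [AA, §§2–3] had earlier treated a related convex body, the spectral scale, by a similar route. For the general convexity theorem in stage 4, see also [ML] and the recent proof by facial reduction in [CO, §6.3].

The contribution here is the proof, which makes two simplifications.

* We keep the map $\pi$ fixed and carry the equality $S_p=\pi^{-1}(F)$ along the sequence. Both directions of (b) then follow from one identity. No compressed mean value set is formed, so stage 3 disappears. A rank argument supplies what is still needed from stages 1 and 2.
* We prove (c) by minimizing $\operatorname{tr}e^w$ over a linear space. This removes stage 4, and no separation theorem or relative interior is used anywhere.

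The individual devices are classical. The rank argument is the usual one for the positive semidefinite cone (compare [RG]), and statement (2) below is Rayleigh's principle. The Lemma is a matrix form of Stiemke's theorem of the alternative. Its proof adapts the exponential proof of Gordan's theorem [BL, §2.2], and iterating it is facial reduction in the sense of [BW].

## 3. The proof

Clearly $1$ matches $M$ and $0$ matches $\emptyset$. If $p$ matches $F$ and $q$ matches $G$, then $F=\pi(S_p)$ and
$$q\le p\iff S_q\subseteq S_p\iff G\subseteq F. \tag{1}$$
This holds because $q/\operatorname{tr}q\in S_q$ for $q\neq0$, and because $\pi$ is onto. In particular, $p$ and $F$ determine each other.

### Proof of (a)

By (1), it suffices to show that every nonempty face $G$ of $M$ is matched. Choose $\tau\in\pi^{-1}(G)$ of maximal rank, and let $p\in\mathcal A$ be the projection onto its range.

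If $\sigma$ lies in $\pi^{-1}(G)$, so does $(\sigma+\tau)/2$, whose kernel is $\ker\sigma\cap\ker\tau$. Maximality of the rank forces $\ker\tau\subseteq\ker\sigma$, that is, $\sigma\in S_p$.

Conversely, if $\sigma\in S_p$, then $\tau\ge\varepsilon p\ge\varepsilon\sigma$ for some $0<\varepsilon<1$. Hence $\tau=\varepsilon\sigma+(1-\varepsilon)\sigma'$ with $\sigma'\in S$. Since $G$ is a face containing $\pi\tau$, it contains $\pi\sigma$. So $p$ matches $G$. ∎

### Proof of (b)

Let $p\neq0$ be any projection and let $u\in U$. For $\rho\in S_p$,
$$\langle u,\pi\rho\rangle=\langle u,\rho\rangle=\langle pup,\rho\rangle=\sum_j\lambda_j\rho_{jj},$$
where we use an orthonormal basis of $\operatorname{ran}p$ in which $pup=\operatorname{diag}(\lambda_j)$. The sum is a weighted average of the $\lambda_j$. It equals $\lambda=\max_j\lambda_j$ exactly when $\rho_{jj}=0$ for all $j$ with $\lambda_j<\lambda$. Since $\rho\ge0$, this means that those rows and columns of $\rho$ vanish. Therefore
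$$S_{p^u}\ \text{ is the set of maximizers of }\langle u,\cdot\rangle\text{ on }S_p. \tag{2}$$

Now suppose that $p$ matches $F$. A state lies in $\pi^{-1}(F^u)$ exactly when it lies in $S_p$ and maximizes $\langle u,\cdot\rangle$ there. So by (2),
$$p^u\ \text{ matches }\ F^u\qquad\text{for every }u\in U. \tag{3}$$
By (1) and (3), matching is a bijection between the exposed subprojections of $p$ other than $p$ and the exposed faces of $F$ other than $F$. Starting from the pair $(1,M)$, induction on the length gives (b). It also shows that each term of an access sequence of projections matches a face of $M$, and so lies in $\mathcal P_U$. ∎

### Proof of (c)

For $p\ne0$ and $u\in U$, define the *Gibbs state* $\gamma_{p,u}=e^{pup}/\operatorname{tr}e^{pup}\in S_p$. By our convention on exponentials, its range is exactly $\operatorname{ran}p$.

**Lemma.** *Let $p$ be a projection and $\tau\in S_p$. Then there is $u\in U$ such that*

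*(i) $p^u<p$ and $\tau\in S_{p^u}$, or*

*(ii) $\pi\gamma_{p,u}=\pi\tau$.*

*Proof.* The operators $w_u=pup-\langle u,\tau\rangle p$ with $u\in U$ form a real vector space $W$, and
$$\langle w_u,\rho\rangle=\langle u,\rho-\tau\rangle\qquad(\rho\in S_p). \tag{4}$$

Suppose some $w_u\neq0$ is negative semidefinite. By (4), $\tau$ maximizes $\langle u,\cdot\rangle$ on $S_p$ and $p/\operatorname{tr}p$ does not. Then (2) gives (i).

Otherwise the largest eigenvalue is positive on the unit sphere of $W$, so by compactness it is at least some $c>0$ there. Hence $\operatorname{tr}e^w\ge e^{c\|w\|}$ on $W$, and $\operatorname{tr}e^w$ attains its minimum at some $w_u$. By the power series and cyclicity of the trace, its derivative there in the direction $w_v$ is $\operatorname{tr}(w_ve^{w_u})$. This vanishes for every $v\in U$. Since $e^{w_u}$ is a positive multiple of $\gamma_{p,u}$, equation (4) gives $\gamma_{p,u}-\tau\perp U$, which is (ii). ∎

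Let $q\in\mathcal P_U$ and let $p>q$ be any projection. We claim that $p$ has an exposed subprojection $r$ with $q\le r<p$. If $q=0$, take $r=0$. Otherwise apply the Lemma to $\tau=q/\operatorname{tr}q$. The set $S_q$ is a full preimage under $\pi$, so (ii) would put $\gamma_{p,u}$ in $S_q$, although its range is $\operatorname{ran}p$. Hence (i) holds, and $q\le p^u<p$.

The rank drops at each such step, so repeating it leads from $p$ to $q$. A chain in $\mathcal P_U$ is finite, again by rank. Starting at $1$ and descending to each of its elements in turn gives an access sequence that contains it. The converse, that terms of access sequences lie in $\mathcal P_U$, was proved with (b). ∎

This completes the proof of the Theorem.

## 4. Agreement with the original definition

Definition 3.6 of [W11] requires $p_i\in\mathcal P_U$, which we have shown to be automatic. With $p=p_{i-1}$, it also requires $p_i$ to lie in the *exposed projection lattice* of the pair $(p\mathcal Ap,pUp)$. That lattice consists of the projections which, for this pair, match an exposed face of its mean value set. Apply (1) and (3) to this pair and its unit $p$. They show that the lattice is $\{p^u:u\in U\}\cup\{0\}$. So the two definitions give the same access sequences.

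Since $0$ corresponds to $\emptyset$, and equal projections correspond to equal faces, (b) also holds if one excludes $0$ and $\emptyset$ or allows repeated terms. Both changes are made in [PSSWZ].

## 5. A by-product: maximum entropy

A stated purpose of [W11] was to maximize the entropy $H(\rho)=-\operatorname{tr}\rho\log\rho$ under linear constraints when the prescribed mean value lies on the boundary of $M$. Weis did this in [W14], completing work of Wichmann [Wi]. The Lemma has already constructed the maximizer.

**Corollary** ([W14]). *Let $\tau\in S$. There is a least $p\in\mathcal P_U$ with $\tau\in S_p$. For some $u\in U$, the state $\gamma_{p,u}$ is the unique maximizer of $H$ on $\pi^{-1}(\pi\tau)$.*

*Proof.* Take $p\in\mathcal P_U$ of minimal rank with $\tau\in S_p$. By (3), each $p^u$ lies in $\mathcal P_U$, so case (i) of the Lemma is impossible. Thus $\pi\gamma=\pi\tau$ for some $\gamma=\gamma_{p,u}$. If $q\in\mathcal P_U$ and $\tau\in S_q$, then $\gamma\in S_q$, so $p\le q$.

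Every state $\sigma$ with $\pi\sigma=\pi\tau$ lies in $S_p$. On $\operatorname{ran}p$, the operator $\log\gamma$ is $pup$ plus a scalar, so it has the same mean in $\sigma$ as in $\gamma$. Therefore
$$H(\gamma)-H(\sigma)=\operatorname{tr}\sigma(\log\sigma-\log\gamma).$$
Klein's inequality [NC, §11.3] says that for states $\sigma,\gamma$ the right side is nonnegative, and is zero only if $\sigma=\gamma$. ∎
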